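\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Geometric set-up}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\MV}{\delta_{\mathrm{MV}}}
\newcommand{\spin}{\mathrm{spin}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the delocalized APS-index theorem]
{Rho-classes and the unilateral shift:\\
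a short proof of the delocalized APS-index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a spin manifold with a free cocompact action of a discrete group
$\Gamma$ and with positive scalar curvature on the boundary. The delocalized
Atiyah--Patodi--Singer index theorem of Piazza and Schick says that the index
class of $W$ and the rho-class of $\partial W$ have the same image in the
K-theory of Roe's algebra $D^*(W)^\Gamma$. It is the reason why Stolz' positive
scalar curvature sequence maps to the Higson--Roe sequence.

We give a short proof. On the cylinder over $\partial W$ we enlarge $D^*$ by
asking for pseudolocality only along $\partial W$. In the larger algebra the
Dirac operator of the boundary can be replaced by its sign, and all that remains
to be computed is the kernel of the backward shift. The argument needs no
localization algebras, K-theory products, pseudodifferential operators or
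boundary conditions.

We also deduce the secondary partitioned manifold index theorem and the map of
exact sequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Coarse $C^*$-algebras}

We first fix notation and list the standard facts on which the proofs rest. The
theorems to be proved are those of Piazza and Schick \cite{PS}. We use the
definitions of that paper, but none of its results.

\begin{definition}
Let $\Gamma$ be a countable discrete group. A \emph{$\Gamma$-space} is a proper
metric space $X$ with a free, proper and isometric action of $\Gamma$. A
\emph{module} over $X$ is a separable Hilbert space $H$ with a non-degenerate
representation of $C_0(X)$ and a compatible unitary action of $\Gamma$. Bounded
Borel functions then act as well. Subspaces, maps and operators are understood to
be $\Gamma$-invariant, and we omit the customary superscript $\Gamma$.

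Let $Z\subset X$ be closed and $O\subset X$ open. A bounded operator $T$ on $H$
\begin{itemize}
\item has \emph{finite propagation} if, for some $R$, $\phi T\phi'=0$ whenever
  $d(\supp\phi,\supp\phi')>R$;
\item is \emph{supported near $Z$} if, for some $R$, $\phi T=T\phi=0$ whenever
  $d(\supp\phi,Z)>R$;
\item is \emph{pseudolocal} if $[T,\phi]$ is compact for all $\phi\in C_0(X)$;
\item is \emph{locally compact on $O$} if $\phi T$ and $T\phi$ are compact for
  all $\phi\in C_0(O)$.
\end{itemize}
The pseudolocal operators of finite propagation have norm closure $D^*(X;H)$.
Three ideals are obtained by imposing a further condition before taking the
closure: $C^*(X;H)$ (locally compact on $X$), $C^*(Z\subset X;H)$ (locally
compact on $X$ and supported near $Z$) and, as in \cite{Siegel},
$D^*(Z\subset X;H)$ (locally compact on $X\setminus Z$ and supported near $Z$).
\end{definition}

Call $H$ \emph{very ample} if it is an infinite multiple of a faithful module.
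For such $H$ the K-theory of the four algebras is independent of $H$, and we
write $K_*(D^*X)$ and so on. Every module is a summand of a very ample one, so a
class constructed on any module defines a class in these groups. The following
two facts hold for $D^*$ and for $C^*$, compatibly with the inclusion
$\iota\colon C^*\to D^*$; see \cite{HRY} and \cite[Sections 2 and 3.2]{Siegel}.

\begin{enumerate}
\item[(F1)] A continuous coarse map $f\colon X\to Y$ induces functorially a map
  $f_*\colon K_*(D^*X)\to K_*(D^*Y)$. If $V\colon H_X\to H_Y$ is an isometry with
  $\phi V=V(\phi\circ f)$ for all $\phi\in C_0(Y)$, then $f_*$ is induced by
  $T\mapsto VTV^*$.
\item[(F2)] The inclusion $Z\subset X$ induces an isomorphism
  $K_*(D^*Z)\cong K_*(D^*(Z\subset X))$.
\end{enumerate}

For cocompact $Y$ there are natural isomorphisms
$K_*(C^*Y)\cong K_*(C^*_r\Gamma)$ and $K_{*+1}(D^*Y/C^*Y)\cong K_*(Y/\Gamma)$
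\cite[Lemmas 5.14, 5.15]{Roe}. The long exact sequence of the ideal
$C^*Y\subset D^*Y$ thus becomes the \emph{Higson--Roe sequence}
\[
 \cdots\to K_{n+1}(Y/\Gamma)\xrightarrow{\partial}K_{n+1}(C^*_r\Gamma)
 \xrightarrow{\iota_*}K_{n+1}(D^*Y)\to K_n(Y/\Gamma)\to\cdots .
\]
The direct limit of $K_*(D^*Y)$ over the cocompact subcomplexes of $E\Gamma$ is
denoted by $K_*(D^*_\Gamma)$. A subscript $\Gamma$ on a class indicates its image
under the classifying map to $E\Gamma$.

Index maps are normalized by $\partial[T]=[1-T^*T]-[1-TT^*]$ when $T$ is a
partial isometry which is unitary modulo the ideal in question.

\subsection{Dirac operators and $\rho$-classes}

Our manifolds are complete Riemannian spin manifolds of positive dimension, on
which $\Gamma$ acts freely and properly, preserving all structure. Each one
carries a distance which makes it a $\Gamma$-space and which does not exceed the
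Riemannian distance on any component. Subspaces get the restricted distance, and
products the Euclidean product distance. In the cocompact case the algebras above
do not depend on this choice. Unless we say otherwise, the module consists of the
$L^2$-spinors, and of the positive ones in even dimensions.

About the Dirac operator $D_X$ of a manifold without boundary we need the usual
consequences of ellipticity and finite propagation speed
\cite[Chapters 10 and 12]{HR}, \cite{Roe}.

\begin{enumerate}
\item[(F3)] On the module of all $L^2$-spinors, $f(D_X)$ lies in $D^*(X)$ for
  $f\in C[-\infty,\infty]$, and in $C^*(X)$ for $f\in C_0(\R)$. If $\hat f$ is
  supported in $[-R,R]$, then $f(D_X)s$ is supported in the closed Riemannian
  $R$-neighbourhood of $\supp s$, and depends only on $s$ and the geometry there.
\end{enumerate}

Let $\chi$ be an odd continuous real function which equals $\pm1$ outside a small
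neighbourhood of $0$, and $+1$ at $+\infty$. If $\dim X$ is even, choose a
measurable bundle isometry $U\colon S_-\to S_+$ and put
\[
 F_X:=U\chi(D_X)_+\in D^*(X).
\]
A different $U$ multiplies $F_X$ by a unitary which commutes with all Borel
functions. This changes none of the boundary classes considered below.

\begin{definition}
Suppose that $(X,g)$ has uniformly positive scalar curvature. Then $D_X$ is
invertible, and we take $\chi$ equal to the sign function on its spectrum. The
\emph{$\rho$-class} of $g$ is
\[
 \rho(g):=
 \begin{cases}
  [\tfrac12(1+\chi(D_X))]\in K_0(D^*X), & \dim X\text{ odd},\\
  [F_X]\in K_1(D^*X), & \dim X\text{ even}.
 \end{cases}
\]
\end{definition}

\subsection{The delocalized APS-index theorem}

\begin{setup}\label{setup}
Let $W$ be an even dimensional cocompact manifold with boundary $M$. We assume
that the metric is a product near $M$ and that $g_M$ has positive scalar
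curvature. We attach a cylinder and regard the result as a
subspace\footnote{The distance on $W_\infty$ obtained in this way differs from
the path metric by a bounded amount on each $R$-neighbourhood of $W$, if $W$ is
connected and carries its path metric. Both therefore give the same ideal
$C^*(W\subset W_\infty)$ and the same index class.}
\[
 W_\infty:=(\{0\}\times W)\cup(\R_+\times M)\subset\R\times W,
 \qquad \R_+:=[0,\infty).
\]
Orientations are as in \cite{PS}. On a cylinder over $M$, both $S_+$ and $S_-$
are the pull-back of the spinor bundle of $M$, we take $U=1$, and the positive
part of the Dirac operator is $D_M+\partial_t$.
\end{setup}

If the support of $1-\chi^2$ is small enough, then $F_{W_\infty}$ is unitary
modulo $C^*(W\subset W_\infty)$. This is due to Roe \cite{RoePartial}, and we
shall see it again in Section \ref{sec:APS}. Using (F2), one defines the
\emph{index class}
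\[
 \Ind(D_W):=\partial[F_{W_\infty}]\in K_0(C^*(W\subset W_\infty))\cong K_0(C^*W).
\]

\begin{theorem}[Piazza--Schick {\cite[Theorem 1.14]{PS}}]\label{thm:APS}
In the Geometric set-up \ref{setup}, let $j\colon M\to W$ be the inclusion. Then
\[
 \iota_*\Ind(D_W)=j_*\rho(g_M)\quad\text{in}\quad K_0(D^*W).
\]
In particular, $\iota_*\Ind_\Gamma(D_W)=\rho_\Gamma(g_M)$ in $K_0(D^*_\Gamma)$.
\end{theorem}

\begin{corollary}\label{cor:bordism}
Assume that all of $W$ has positive scalar curvature and that
$\partial W=M_1\amalg-M_2$. Then $f_*\rho(g_{M_1})=f_*\rho(g_{M_2})$ for every
continuous map $f$ from $W$ to a cocompact $\Gamma$-space.
\end{corollary}

\begin{proof}
We can take $F_{W_\infty}$ to be unitary, so $\Ind(D_W)=0$. The theorem gives
$f_*\rho(g_{M_1})+f_*\rho(g_{-M_2})=0$. The same identity for the projection
$[0,1]\times M_2\to M_2$ shows that $\rho(g_{-M_2})=-\rho(g_{M_2})$.
\end{proof}

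\subsection{Partitioned manifolds}

Let $X=X_-\cup_MX_+$ be partitioned by a hypersurface $M$, and let $\psi_\pm$ be
the characteristic functions of the two halves. The Mayer--Vietoris boundary map
$\MV\colon K_1(D^*X)\to K_0(D^*M)$ is given by compression to one half
\cite[Section 3]{Siegel}:
\begin{equation}\label{eq:MV}
 \MV[x]=\partial[\psi_+x\psi_+]\in K_0(D^*(M\subset X_+))\cong K_0(D^*M).
\end{equation}

\begin{theorem}\label{thm:part}
Let $(X,g)$ be connected and even dimensional, with its path metric and with
uniformly positive scalar curvature. Let it be partitioned by a cocompact
hypersurface $M=\partial X_-$ near which $g$ is a product. Then
\[
 \MV\,\rho(g)=\rho(g_M)\quad\text{in}\quad K_0(D^*M).
\]
\end{theorem}

The image of this identity in $K_0(D^*_\Gamma)$ is \cite[Theorem 1.22]{PS}. The
sharper form stated here was obtained by Zeidler \cite{Zeidler} in the language
of localization algebras.

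\subsection{From Stolz' sequence to the Higson--Roe sequence}

Let $Z$ be a space. The group $\Pos^{\spin}_n(Z)$ consists of closed spin
$n$-manifolds over $Z$ with a metric of positive scalar curvature, modulo
bordisms which carry such a metric. The group $R^{\spin}_{n+1}(Z)$ consists of
compact spin $(n+1)$-manifolds over $Z$ with such a metric on the boundary. Here
$W$ and $W'$ are identified if their boundaries are joined by a bordism $N$ of
positive scalar curvature for which $W\cup N\cup-W'$ is spin null-bordant over
$Z$. Metrics on bordisms are products near the boundary. Together with spin
bordism, these groups form Stolz' exact sequence \cite{RS}.

\begin{theorem}[Piazza--Schick {\cite[Section 1.5]{PS}}]\label{thm:Stolz}
Let $n$ be odd, let $\tilde Z$ be a cocompact $\Gamma$-space and put
$Z=\tilde Z/\Gamma$. Fundamental class, index class and $\rho$-class give a well
defined commutative diagram
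\[
\begin{CD}
 \Omega^{\spin}_{n+1}(Z) @>>> R^{\spin}_{n+1}(Z) @>>> \Pos^{\spin}_n(Z)
   @>>> \Omega^{\spin}_n(Z)\\
 @VV{\beta}V @VV{\Ind}V @VV{\rho}V @VV{\beta}V\\
 K_{n+1}(Z) @>{\partial}>> K_{n+1}(C^*_r\Gamma) @>{\iota_*}>> K_{n+1}(D^*\tilde Z)
   @>>> K_n(Z).
\end{CD}
\]
The same holds with $B\Gamma$ in place of $Z$ and $D^*_\Gamma$ in place of
$D^*\tilde Z$.
\end{theorem}

The main example is the universal covering of a compact space with fundamental
group $\Gamma$. In that case $R^{\spin}_{n+1}(Z)$ is usually written
$R^{\spin}_{n+1}(\Gamma)$.

\begin{remark}[Earlier proofs]
Piazza and Schick reduce both index theorems to the cylinder, and then work
inside $D^*(\R\times M)$. They therefore have to show that
\begin{equation}\label{eq:PS}
 \frac{|D_M|+\partial_t}{D_M-\partial_t}
 \qquad\text{and}\qquad
 s\mapsto\sqrt{2|D_M|}\,e^{-t|D_M|}s
\end{equation}
are, respectively, an element of this algebra and an isometry covering the
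inclusion of $M$. This takes Fourier estimates and pseudodifferential calculus.
The index is then found by a direct integral decomposition.

Xie and Yu \cite{XY} treat all dimensions, and also real K-theory, with
localization algebras and KK-theory. Zeidler \cite{Zeidler} streamlines this
approach by means of K-theory for graded algebras and an external product which
is compatible with Mayer--Vietoris boundaries. Both reach the statement about
$D^*$ through a comparison of the two models of the structure group
\cite[Section 6]{XY}. Zenobi deduces the odd case from the even one by a product
formula \cite{ZenobiTop}. He also gives a proof with adiabatic groupoids
\cite{ZenobiAd}, whose comparison with $D^*$ is in \cite{ZenobiHR}. Bunke
\cite{BunkeBVP} places the theorem in coarse homotopy theory, with a suspension
theorem as analytic input. Most recently, Lyko \cite{Lyko} has proved a
refinement in even dimensions within $D^*$, using the relative K-homology classes
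of elliptic boundary conditions \cite{EL}. We do not treat the real case or the
refinements of Theorem \ref{thm:APS} found in these papers.
\end{remark}

\begin{remark}[The present proof]
A class in $K_0(D^*M)$ only requires compact commutators with functions on $M$.
Commutators with functions of $t$ play no role, so we drop the condition on them.
In the resulting algebra $A\supset D^*(\R\times M)$ a single inequality allows us
to replace $D_M$ by its sign. The two operators in \eqref{eq:PS} then become
elementary tensor expressions, about which no analysis is needed. The algebra $A$
and this replacement are what is new here, to our knowledge.

The other ideas are borrowed. The reduction to the cylinder, and the plan of
finding a right invertible operator whose kernel represents $\rho(g_M)$, come
from \cite{PS}. The inequality is an instance of the positivity argument familiar
from the Kasparov product, see \cite{CS} and \cite[Section 8.3]{HR}. It takes the
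place of the product formulas of \cite{XY,Zeidler}. The exchange of halves in
Section \ref{sec:part} goes back to Higson \cite{Higson}, and the proof of Lemma
\ref{lem:glue} to Bunke \cite{BunkeRel}.
\end{remark}

Section \ref{sec:tools} contains a locality lemma and the definition of $A$.
Theorems \ref{thm:APS} and \ref{thm:part} are proved in Section \ref{sec:proofs},
which ends with their extension to odd dimensions. Theorem \ref{thm:Stolz} is
proved in Section \ref{sec:Stolz}.

\section{Locality and a K-theory homomorphism}\label{sec:tools}

\subsection{Locality}

\begin{lemma}\label{lem:local}
Let $X$ and $X'$ be even dimensional manifolds without boundary. Suppose that
they have in common a closed region $N$ with boundary $M$, including the distance
and the choice of $U$ on $N$. Let $\psi$ be the characteristic function of $N$,
and use the same $\chi$ on $X$ and $X'$. Then
\[
 [F_X,\psi]\qquad\text{and}\qquad \psi F_X\psi-\psi F_{X'}\psi
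\]
belong to $D^*(M\subset X)$.
\end{lemma}

\begin{proof}
Fix a real even Schwartz function $k$ of integral $1$ with
$\supp\hat k\subset[-1,1]$. For $R>0$ let $\chi_R$ be the convolution of $\chi$
with $Rk(R\,\cdot)$. Then $\hat\chi_R$ is supported in $[-R,R]$, we have
$\chi-\chi_R\in C_0(\R)$, and $\chi_R\to\chi$ uniformly as $R\to\infty$.

Let $T$ be one of the two operators, and define $T_R$ in the same way with
$\chi_R$ in place of $\chi$. By (F3), $T_R$ is pseudolocal and of finite
propagation, the differences $T_R-T_r$ are locally compact, and
\[
 \phi T_R=T_R\phi=0\quad\text{if}\quad d(\supp\phi,M)>R .
\]
Given $\phi\in C_c(X\setminus M)$, choose $0<r<d(\supp\phi,M)$. Then
$T_R\phi=(T_R-T_r)\phi$ is compact, and likewise $\phi T_R$. Hence
$T_R\in D^*(M\subset X)$. Now let $R\to\infty$.
\end{proof}

\subsection{Pseudolocality along a cross-section}

Let $Y$ be a $\Gamma$-space, and let $X\subset\R\times Y$ be a closed subspace
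which contains $Y=\{0\}\times Y$. The examples are $X=W_\infty$ with $Y=W$, and
$X=\R\times M$ or $\R_+\times M$ with $Y=M$. A module $H$ over $X$ is also a
module over $Y$, through the projection $X\to Y$. Let $p_R$ and $\psi$ be the
characteristic functions of $\{|t|\le R\}$ and $\{t>0\}$.

\begin{definition}\label{def:A}
Let $A(X)$ be the norm closure of the operators $T$ on $H$ of finite propagation
such that
\[
 p_R[T,\phi]p_R\quad\text{is compact for all $R$ and all }\phi\in C_0(Y).
\]
Let $J(X)$ be the norm closure of those among them which satisfy $T=p_RTp_R$ for
some $R$.
\end{definition}

\begin{lemma}\label{lem:A}
\leavevmode
\begin{enumerate}
\item[(a)] $A(X)$ is a $C^*$-algebra containing $D^*(X;H)$, and $J(X)$ is an
  ideal in it with
  \[
   D^*(Y\subset X;H)\subset J(X)\subset D^*(Y;H).
  \]
\item[(b)] We have $\psi\in A(X)$, and $[T,\psi]\in J(X)$ for all $T\in A(X)$.
\item[(c)] Let $X=\R\times Y$ and $H=L^2(\R)\otimes H_Y$. Then $A(X)$ contains
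  $L\otimes1$ for $L\in D^*(\R)$. It contains $L\otimes S$ for $L\in C^*(\R)$ and
  $S\in D^*(Y;H_Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check all claims before passing to norm closures.

(a) If $S$ and $T$ have finite propagation, then $p_RS=p_RSp_{R'}$ and
$Tp_R=p_{R'}Tp_R$ for large $R'$. Together with the rule
$[ST,\phi]=S[T,\phi]+[S,\phi]T$, this shows that $A(X)$ is an algebra and $J(X)$
an ideal. Both are closed under adjoints. If $f\in C_c(\R)$ equals $1$ on
$[-R,R]$, then $f\phi\in C_0(X)$ and $p_R[T,\phi]p_R=p_R[T,f\phi]p_R$. Hence
$D^*(X;H)\subset A(X)$ and $D^*(Y\subset X;H)\subset J(X)$. Finally, an operator
$T=p_RTp_R$ as in Definition \ref{def:A} has finite propagation over $Y$, and
$[T,\phi]=p_R[T,\phi]p_R$ is compact.

(b) The projection $\psi$ commutes with all functions. If $R$ exceeds the
propagation of $T$, then $[T,\psi]=p_R[T,\psi]p_R$.

(c) The operator $L\otimes1$ commutes with $\phi$. Moreover
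$p_R[L\otimes S,\phi]p_R=p_RLp_R\otimes[S,\phi]$ is a tensor product of two
compact operators.
\end{proof}

\begin{definition}
If $T\in A(X)$ is unitary modulo $J(X)$, let $\ind_Y(T)\in K_0(D^*Y)$ be the
image of $\partial[T]\in K_0(J(X))$ under the inclusion $J(X)\subset D^*(Y;H)$.
\end{definition}

\begin{lemma}\label{lem:agree}
If $T\in D^*(X;H)$ is unitary modulo $D^*(Y\subset X;H)$, then $\ind_Y(T)$
corresponds under \textup{(F2)} to $\partial[T]\in K_0(D^*(Y\subset X))$.
\end{lemma}

\begin{proof}
By naturality of $\partial$, it suffices to show that the inclusion
$D^*(Y\subset X;H)\subset D^*(Y;H)$ induces a left inverse of the isomorphism
(F2). After enlarging $H$, we may assume that it is very ample and has a very
ample $Y$-module $H_Y$, placed at $t=0$, as a summand. By (F1), the inclusion
$H_Y\subset H$ then induces (F2). It is also a map of $Y$-modules, so the
composition is the identity of $K_0(D^*Y)$, again by (F1).
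\end{proof}

\section{Proofs of the index theorems}\label{sec:proofs}

Both index theorems come from one formula on the cylinder. We state it first,
derive the two theorems from it, and prove it in Section \ref{sec:cyl}.

\subsection{The formula on the cylinder}

\begin{notation}
Let $M$ be an odd dimensional cocompact manifold without boundary and with
positive scalar curvature. Write $H_M$ for its $L^2$-spinors and put
\[
 B:=D_M,\qquad \varepsilon:=B|B|^{-1}\in D^*(M),\qquad
 P:=\tfrac12(1+\varepsilon),
\]
so that $\rho(g_M)=[P]$. On $L^2(\R)\otimes H_M$ we use the joint functional
calculus of the commuting self-adjoint operators $-i\partial_t$ and $B$. As
$D_{\R\times M}^2=B^2-\partial_t^2$, the $\rho$-class of the cylinder is
represented by the unitary
\[
 u:=F_{\R\times M}=\frac{B+\partial_t}{\sqrt{B^2-\partial_t^2}}
 \in D^*(\R\times M)\subset A(\R\times M).
\]
\end{notation}

By Lemma \ref{lem:A}(b), the compression $x\mapsto\psi x\psi$ is a unital
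$*$-homomorphism from $A(\R\times M)$ to $A(\R_+\times M)/J(\R_+\times M)$. We
obtain a homomorphism
\[
 \delta\colon K_1(A(\R\times M))\to K_0(D^*M),\qquad
 \delta[x]:=\ind_M(\psi x\psi).
\]
By Lemma \ref{lem:agree} and \eqref{eq:MV}, it agrees with $\MV$ on unitaries of
$D^*(\R\times M)$.

\begin{theorem}\label{thm:cyl}
We have $\delta[u]=\rho(g_M)$ in $K_0(D^*M)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:APS}, given Theorem \ref{thm:cyl}}
\label{sec:APS}

Take $\chi$ equal to the sign function on the spectrum of $D_{\R\times M}$. The
manifolds $W_\infty$ and $\R\times M$ share the region $\R_+\times M$. On
$W_\infty$, the projection $1-\psi$ is the characteristic function of $W$, so it
lies in $D^*(W\subset W_\infty)$. Lemma \ref{lem:local} therefore gives
\begin{equation}\label{eq:end}
 F_{W_\infty}\equiv(1-\psi)+\psi u\psi\quad\text{modulo }D^*(W\subset W_\infty).
\end{equation}
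By the same lemma $[u,\psi]\in D^*(M\subset\R\times M)$, so the right hand side
is unitary modulo $D^*(W\subset W_\infty)$. By (F3), $F_{W_\infty}$ is also
unitary modulo $C^*(W_\infty)$. The intersection of these two ideals is their
closed product, which lies in $C^*(W\subset W_\infty)$. This confirms that
$\Ind(D_W)$ is defined.

Now
\[
 \iota_*\Ind(D_W)=\ind_W(F_{W_\infty})
 =\ind_W\bigl((1-\psi)+\psi u\psi\bigr)
 =j_*\ind_M(\psi u\psi)=j_*\rho(g_M).
\]
The first equality is Lemma \ref{lem:agree} together with naturality of
$\partial$, and the second is \eqref{eq:end}. For the third, extend spinors by
zero from $\R_+\times M$ to $W_\infty$. This maps $A(\R_+\times M)$ into
$A(W_\infty)$ and $J(\R_+\times M)$ into $J(W_\infty)$. It intertwines
$\phi\circ j$ with $\phi\in C_0(W)$, so it induces $j_*$ by (F1). The last
equality is Theorem \ref{thm:cyl}. \qed

\subsection{Proof of Theorem \ref{thm:part}, given Theorem \ref{thm:cyl}}
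\label{sec:part}

Besides $X$ and $\R\times M$, consider
\[
 X':=((-\infty,0]\times M)\cup(\{0\}\times X_+)\subset\R\times X_+ .
\]
All three manifolds are partitioned by $M$ and have uniformly positive scalar
curvature. Take $\chi$ equal to the sign function on the three Dirac spectra. If
$E$ is one of these manifolds, then $F_E$ is unitary, and by Lemma
\ref{lem:local}
\[
 F_E\equiv\psi_-F_E\psi_-+\psi_+F_E\psi_+\quad\text{modulo }D^*(M\subset E).
\]
Hence the two classes
\[
 \delta_\pm(E):=\partial[\psi_\pm F_E\psi_\pm]\in
 K_0(D^*(M\subset E_\pm))\cong K_0(D^*M)
\]
are defined. Their sum corresponds under (F2) to $\partial[F_E]=0$. By Lemma
\ref{lem:local} once more, $\delta_\pm(E)$ depends only on the half $E_\pm$.
Therefore
\[
 \MV\rho(g)=\delta_+(X)=\delta_+(X')=-\delta_-(X')
 =-\delta_-(\R\times M)=\delta_+(\R\times M)=\delta[u],
\]
and $\delta[u]=\rho(g_M)$ by Theorem \ref{thm:cyl}. \qed

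\subsection{Proof of Theorem \ref{thm:cyl}}\label{sec:cyl}

In the formula for $u$, replace $B$ first by $\varepsilon$ and then by $1$. This
gives two unitaries
\[
 v:=\frac{\varepsilon+\partial_t}{\sqrt{1-\partial_t^2}},\qquad
 w:=\frac{1+\partial_t}{\sqrt{1-\partial_t^2}} .
\]
By (F3) for the real line, $(1-\partial_t^2)^{-1/2}$ lies in $C^*(\R)$ and
$\partial_t(1-\partial_t^2)^{-1/2}$ lies in $D^*(\R)$. So $v$ and $w$ belong to
$A(\R\times M)$ by Lemma \ref{lem:A}(c). Moreover
\[
 uv^*+vu^*=\frac{2(|B|-\partial_t^2)}
 {\sqrt{B^2-\partial_t^2}\,\sqrt{1-\partial_t^2}}\ge0,
 \qquad
 w+w^*=\frac{2}{\sqrt{1-\partial_t^2}}\ge0 .
\]
A unitary whose spectrum is not the whole circle has a logarithm, so its class in
$K_1$ is zero. This applies to $uv^*$, to $w$ and to $-1$. Hence
\[
 [u]=[-vw]\quad\text{in}\quad K_1(A(\R\times M)).
\]
Separating the two eigenspaces of $\varepsilon$, we find
\[
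 -vw=\frac{\partial_t+\varepsilon}{\partial_t-1}=c\otimes P+1\otimes(1-P),
 \qquad c:=\frac{\partial_t+1}{\partial_t-1}.
\]

The compression $c_+:=\psi c\psi$ of this Cayley transform to $L^2(\R_+)$ is the
classical model of the backward shift. We check the two properties which we need.
The unitary $c$ and its inverse are given by
\[
 (cf)(t)=f(t)-2\int_t^\infty e^{t-s}f(s)\,ds,\qquad
 (c^*f)(t)=f(t)-2\int_{-\infty}^te^{s-t}f(s)\,ds .
\]
By the second formula $c^*$ preserves $L^2(\R_+)$, so $c_+c_+^*=1$. By the first,
$c_+f=0$ implies $f'=-f$ on $(0,\infty)$, and conversely $c_+$ annihilates
$e^{-t}$. So $\ker c_+$ is spanned by the unit vector $\eta(t)=\sqrt2\,e^{-t}$.

Define an isometry $V\colon H_M\to L^2(\R_+)\otimes H_M$ by $Vs=\eta\otimes s$.
The operator $T:=\psi(-vw)\psi=c_+\otimes P+1\otimes(1-P)$ then satisfies
\[
 1-TT^*=0,\qquad 1-T^*T=VPV^* .
\]
Since $V$ commutes with the action of $C_0(M)$, (F1) gives
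\[
 \delta[u]=\delta[-vw]=\ind_M(T)=[VPV^*]=[P]=\rho(g_M).
\]
This completes the proofs of Theorems \ref{thm:cyl}, \ref{thm:APS} and
\ref{thm:part}. \qed

\subsection{Odd dimensions}

This subsection goes beyond the statements of \cite{PS} and is not used
elsewhere. If $\dim X$ is odd, replace $F_X$ by $\frac12(1+\chi(D_X))$, unitaries
by projections, and the index map by the exponential map.

\begin{proposition}
With these replacements, Theorems \ref{thm:APS}, \ref{thm:part} and \ref{thm:cyl}
hold in $K_1$ for even dimensional $M$, up to a universal sign which depends only
on conventions.
\end{proposition}

\begin{proof}
Sections \ref{sec:tools}, \ref{sec:APS} and \ref{sec:part} apply unchanged, so we
only treat the cylinder. Let $\gamma$ be the grading of the spinors on $M$. Then
$D_{\R\times M}=B+\gamma\tau$, where $\tau=\pm i\partial_t$ according to
convention. The involutions
\[
 u=\frac{B+\gamma\tau}{\sqrt{B^2+\tau^2}},\qquad
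 v=\frac{\varepsilon+\gamma\tau}{\sqrt{1+\tau^2}}
\]
lie in $A(\R\times M)$. As $\gamma$ anticommutes with $B$ and $\varepsilon$, the
computation above gives $uv+vu\ge0$. Hence $(su+(1-s)v)^2\ge\frac12$ for
$0\le s\le1$, and the projections $\frac12(1+u)$ and $\frac12(1+v)$ are
homotopic.

Identify the two half spinor bundles of $M$ by $U$. Then
\[
 v=\frac1{\sqrt{1+\tau^2}}\begin{pmatrix}\tau&z^*\\ z&-\tau\end{pmatrix},
 \qquad z:=F_M,\qquad [z]=\rho(g_M).
\]
Regard $(\tau,z)$ for a moment as coordinates on $\R\times S^1$, the sphere $S^2$
without its poles. Then $\frac12(1+v)$ is the Hopf projection. So
$[\frac12(1+v)]-[1]$ is the image of a generator of
$K_0(C_0(\R)\otimes C(S^1))\cong\mathbb Z$.

Let $\mathcal T_0$ be the $C^*$-algebra generated by the operators
$\psi h(\tau)\psi$ on $L^2(\R_+)$, for $h\in C_0(\R)$. By Bott periodicity
\cite{Cuntz}, the boundary maps of the Wiener--Hopf extension
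\[
 0\to\K\otimes C(S^1)\to\mathcal T_0\otimes C(S^1)\to C_0(\R)\otimes C(S^1)\to0
\]
are isomorphisms. Our generator is therefore sent to $\pm[z]$. By Lemma
\ref{lem:A}(c) and Definition \ref{def:A}, substituting $F_M$ for $z$ maps this
extension to the one given by $J(\R_+\times M)\subset A(\R_+\times M)$. Since
$\delta[1]=0$, we obtain
\[
 \delta[\tfrac12(1+u)]=\pm[VF_MV^*+1-VV^*]=\pm\rho(g_M).\qedhere
\]
\end{proof}

\section{The map from Stolz' sequence to the Higson--Roe sequence}
\label{sec:Stolz}

Apart from Theorem \ref{thm:APS}, the proof of Theorem \ref{thm:Stolz} needs the
well known additivity of the primary index. We include the argument of
\cite{BunkeRel}, adapted to the present definitions.

\begin{lemma}\label{lem:glue}
Let $W_1$ and $W_2$ be as in the Geometric set-up \ref{setup}, with
$\partial W_1=M=-\partial W_2$, and let $Y=W_1\cup_MW_2$. Then, in $K_0(C^*Y)$,
\[
 \Ind(D_Y)=\Ind(D_{W_1})+\Ind(D_{W_2}).
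\]
\end{lemma}

\begin{proof}
The manifolds $X=(W_1)_\infty\amalg(W_2)_\infty$ and $X'=Y\amalg(\R\times M)$ are
made of the same four pieces. So they have the same $L^2$-spinors, which form a
module over $Q:=(\{0\}\times Y)\cup(\R\times M)\subset\R\times Y$. The algebra
$I:=C^*(Y\subset Q)$ is an ideal in the closure of all operators of finite
propagation on this module.

Each of $X$ and $X'$ contains two copies of a collar $(-a,a)\times M$. The two
manifolds differ by the exchange of the halves $t>0$ of these copies. Choose a
smooth path $(-a,a)\to\mathrm U(2)$ which is the identity near $-a$ and the flip
near $a$. Acting by this path on the collars and by the identity elsewhere, we
get an even unitary $G$ of finite propagation. It carries the compactly supported
smooth spinors on $X$ onto those on $X'$, and $G^*D_{X'}G=D_X+\Theta$, where
$\Theta$ is a bounded bundle map over $(-a,a)\times M$. For real $\lambda\ne0$,
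the operator
\[
 (D_X+i\lambda)^{-1}-G^*(D_{X'}+i\lambda)^{-1}G
 =G^*(D_{X'}+i\lambda)^{-1}G\,\Theta\,(D_X+i\lambda)^{-1}
\]
lies in $I$ and has norm at most $\|\Theta\|\lambda^{-2}$. We have
\[
 \arctan x=\frac12\int_1^\infty
 \bigl((x+i\lambda)^{-1}+(x-i\lambda)^{-1}\bigr)\,d\lambda .
\]
Hence $f(D_X)-G^*f(D_{X'})G\in I$ for $f=\arctan$, and by the Stone--Weierstrass
theorem for all $f\in C[-\infty,\infty]$.

Modulo $I$, the operators $F_X$ and $F_{X'}$ thus differ by unitary factors of
finite propagation. So $\partial[F_X]=\partial[F_{X'}]$ in
$K_0(I)\cong K_0(C^*Y)$. This is the assertion, because $F_{\R\times M}$ is
unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Stolz}]
We replace each compact manifold over $Z$ by the covering pulled back from
$\tilde Z$, and push all classes forward to $\tilde Z$. The map $\beta$ sends a
closed manifold to its fundamental class. This is the class of $F$, respectively
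of $\frac12(1+\chi(D))$, in the K-theory of $D^*/C^*$. Its bordism invariance is
classical \cite[Chapter 11]{HR}. The map $\rho$ is well defined by Corollary
\ref{cor:bordism}.

The map $\Ind$ sends $W$ to $\Ind(D_W)$, formed with any extension of the
boundary metric which is a product near the boundary. If $\partial W=\emptyset$,
then $\Ind(D_W)=\partial\beta[W]$ by definition. Suppose now that $W$ and $W'$
represent the same element of $R^{\spin}_{n+1}(Z)$, so that $Y=W\cup N\cup-W'$
bounds over $Z$ for some $N$ of positive scalar curvature. Then
$\Ind(D_Y)=\partial\beta[Y]=0$ and $\Ind(D_N)=0$. Lemma \ref{lem:glue}, applied
to $W\amalg-W'$ and $N$, gives
\[
 \Ind(D_W)+\Ind(D_{-W'})=0
\]
for all choices of the interior metrics. The same holds with $W'$ in place of
$W$. Hence $\Ind(D_W)=\Ind(D_{W'})$, and $\Ind$ is well defined. All three maps
are additive under disjoint union.

The left square commutes because $\Ind(D_W)=\partial\beta[W]$ for closed $W$. The
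middle square commutes by Theorem \ref{thm:APS}. The right square commutes
because $\rho(g_M)$ and $\beta[M]$ are represented by the same projection $P$.

The diagram is natural in $Z$. Passing to the direct limit over the finite
subcomplexes of $B\Gamma$ gives the universal version.
\end{proof}

\end{document}
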